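\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\soc}{\operatorname{Soc}}
\newcommand{\gr}{\operatorname{gr}}

\newenvironment{proof}{\par\noindent{ Proof.}}{$\qed$\par\bigskip}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}

\begin{document}
\title{Simple solutions of the Yang--Baxter equation: criteria, embeddings and all possible cardinalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
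\maketitle

\begin{abstract}
Simple involutive non-degenerate set-theoretic solutions of the Yang--Baxter
equation are studied. The simplicity criterion of Ced\'o and Okni\'nski for
solutions on the square of a finite abelian group is proved for every abelian
group and every twisting automorphism, and it is extended from abelian groups
to arbitrary left braces. As an application, every finite solution is embedded
in a finite simple solution, and every finite left brace in a finite simple left
brace. It is also shown that a simple solution of cardinality $n>1$ exists if
and only if $n$ is prime or not square-free, and that its permutation group can
be a non-trivial simple left brace if and only if $n$ is neither square-free
nor a prime power. Two problems of Ced\'o and Okni\'nski are thereby solved.
\end{abstract}

\section{Introduction}

The Yang--Baxter equation arose in the work of Yang \cite{Yang} and Baxter
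\cite{Baxter}, and the problem of finding its set-theoretic solutions was posed
by Drinfeld \cite{drinfeld}. The best understood ones are involutive and
non-degenerate. Their theory was founded in \cite{ESS,GIVdB}, and since Rump's
paper \cite{R07} it has relied on left braces: the permutation group $\G(X,r)$
of such a solution $(X,r)$ is a left brace. A general reference is
\cite{CedoSurvey}.

Every finite indecomposable solution with more than one element is a dynamical
extension of a simple one \cite{V,CCP}. Finite simple solutions were
characterized by Castelli \cite{Cast} in terms of the ideals of $\G(X,r)$, but
they have been hard to construct. The first families of non-prime cardinality
are due to Ced\'o and Okni\'nski \cite{CO21}. In \cite{CO22} they attached a
solution on $A^2$ to an abelian group $A$ and a family $(j_a)_{a\in A}$ of its
elements. Their main theorem says that, for finite $A\neq\{0\}$, this solution is
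simple if and only if certain subgroups $V_a$, $a\neq 0$, are all equal to $A$.
In \cite{CO24} they twisted the construction by an automorphism $t$ of $A$. They
obtained the same criterion when $A$ is finite and either $|A|$ or the order of
$t$ is odd, and asked whether it holds for every finite $A$
\cite[Question~3.6]{CO24}.

All these solutions have square cardinality, and only partial information has
been available on the other possible cardinalities. A square-free cardinality
must be prime \cite{CO23}, and every prime power occurs \cite{CO26}. So does
$p^2n$, if the prime $p$ divides $q-1$ for each prime divisor $q$ of $n>1$
\cite[Theorem~5.3]{CO24}. The existence of a simple solution of cardinality
$m^2n$ for all $m,n>1$ was asserted in \cite{CO21}, but the proof was incorrect,
and the problem is recorded as open in \cite{CO26}. Solutions for which
$\G(X,r)$ is a simple left brace were found in cardinalities $p_1^2\cdots p_n^2$,
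for $n>1$ distinct primes $p_i$, in \cite{CO22}, and in some non-square
cardinalities in \cite{Cast,CO24}. Concerning the substructures of finite simple
left braces, Ced\'o, Jespers and Okni\'nski \cite{CJO21} proved that every finite
abelian group occurs as an additive subgroup of one of them.

Our results are arranged as follows. Section~\ref{prelim} collects the
background. In Section~\ref{twisted} we prove the criterion of \cite{CO22,CO24}
with no hypothesis on $A$ or $t$ (Theorem~\ref{main}). This answers
\cite[Question~3.6]{CO24} and also covers infinite groups. In
Section~\ref{braces} we replace the group $A$ of \cite{CO22} by any left brace
acting on any set, and again find necessary and sufficient conditions for
simplicity (Theorem~\ref{criterion}). These are used in Section~\ref{embed} to
embed every solution in a simple solution and every left brace in a simple left
brace, preserving finiteness (Theorems~\ref{embedbrace} and~\ref{embedsol}).
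Finally, in Section~\ref{card} we determine all the cardinalities of simple
solutions, and all the cardinalities of those whose permutation group is a
non-trivial simple left brace (Theorem~\ref{spectrum}).

\section{Preliminaries}\label{prelim}

\noindent{\bf Convention.} By a solution we always mean an involutive,
non-degenerate, set-theoretic solution of the Yang--Baxter equation. It may be
infinite.

\bigskip
A solution $(X,r)$ is determined by permutations $\sigma_x\in\Sym_X$, $x\in X$,
through the formula $r(x,y)=(\sigma_x(y),\sigma^{-1}_{\sigma_x(y)}(x))$. By
\cite{Rump1}, a family of permutations $(\sigma_x)_{x\in X}$ of a non-empty set
$X$ defines a solution in this way if and only if
\begin{equation}\label{cycle}
\sigma_x\sigma_{\sigma_x^{-1}(y)}=\sigma_y\sigma_{\sigma_y^{-1}(x)}
\qquad\mbox{for all }x,y\in X
\end{equation}
and the map $T\colon x\mapsto\sigma_x^{-1}(x)$ is bijective. For finite $X$ the
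last condition is automatic. The permutation group of the solution is
$\G(X,r)=\gr(\sigma_x\mid x\in X)$. The solution is indecomposable if this group
is transitive on $X$, and irretractable if $x\mapsto\sigma_x$ is injective. A
homomorphism $f\colon(X,r)\to(X',r')$ is a map with
$f(\sigma_x(y))=\sigma'_{f(x)}(f(y))$ for all $x,y$. It is called an epimorphism
if it is surjective, and an embedding if it is injective.

\begin{definition}
A solution $(X,r)$ with $|X|>1$ is simple if every epimorphism of solutions
defined on it is either injective or constant.
\end{definition}

The following is \cite[Propositions 4.1 and 4.2]{CO21}, completed in the infinite
case in \cite[Section 3]{CO22}.

\begin{lemma}\label{known}
A simple solution whose cardinality is not a prime number is indecomposable and
irretractable.
\end{lemma}

A left brace is an abelian group $(B,+)$ with a second group operation, written
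by juxtaposition, such that $a(b+c)+a=ab+ac$ for all $a,b,c\in B$. The two neutral
elements coincide. The multiplicative group acts on $(B,+)$ by the automorphisms
$\lambda_a(b)=-a+ab$, and
$$a\lambda_a^{-1}(b)=a+b,\qquad \lambda_a^{-1}(a)=-a^{-1}.$$
The brace is trivial if $\lambda_a=\id$ for all $a$. A left ideal is a
$\lambda$-invariant additive subgroup; it is also a multiplicative subgroup. An
ideal is a left ideal that is normal in the multiplicative group. Ideals are the
kernels of homomorphisms of left braces, and $B\neq\{0\}$ is simple if it has no
ideals other than $\{0\}$ and $B$. We write $\gr(S)_+$ for the additive subgroup
generated by $S$. The maps $\sigma_a=\lambda_a$ define a solution $(B,r_B)$. It
restricts to a solution on every non-empty $\lambda$-invariant subset, because
the bijection $a\mapsto\lambda_a^{-1}(a)$ of $B$ preserves each $\lambda$-orbit.

The structure group $G(X,r)$ of a solution is a left brace whose additive group
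is free abelian on $X$, with $\lambda_x(y)=\sigma_x(y)$ for $x,y\in X$. Its
quotient by the ideal $\soc(G(X,r))=\{a\mid\lambda_a=\id\}$ is $\G(X,r)$. Thus
$\G(X,r)$ is a left brace, additively generated by the $\sigma_x$, in which
\begin{equation}\label{lam}
\lambda_g(\sigma_x)=\sigma_{g(x)},\qquad g+\sigma_x=g\sigma_{g^{-1}(x)}
\end{equation}
for all $g\in\G(X,r)$ and $x\in X$.

An epimorphism $f\colon(X,r)\to(X',r')$ induces an epimorphism of left braces
$\bar f\colon\G(X,r)\to\G(X',r')$ such that $f(g(x))=\bar f(g)(f(x))$. Its kernel
is the ideal
$$N_f=\{g\in\G(X,r)\mid f(g(x))=f(x)\mbox{ for all }x\in X\}.$$
We shall use two consequences without further comment. If $f(x)=f(y)$, then
$f(g(x))=f(g(y))$ for every $g\in\G(X,r)$, and both $\sigma_x^{-1}\sigma_y$ and
$\sigma_x\sigma_y^{-1}$ belong to $N_f$.

For finite solutions, the next lemma can also be deduced from
\cite[Proposition~4.3]{CO21}.

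\begin{lemma}\label{coprime}
Let $(X,r)$ be a simple solution whose cardinality is not a prime number. Suppose
that $\sigma_{x_1}\cdots\sigma_{x_m}=\sigma_{y_1}\cdots\sigma_{y_n}=\id$ for some
$x_i,y_i\in X$ and some coprime positive integers $m,n$. Then $\G(X,r)$ is a
non-trivial simple left brace.
\end{lemma}

\begin{proof}
By Lemma~\ref{known} and (\ref{lam}), $\G=\G(X,r)$ is not a trivial brace. Let
$I$ be a nonzero ideal of $\G$ and define $f\colon X\to\G/I$ by
$f(x)=\sigma_x+I$. By (\ref{lam}), $f(g(x))=\lambda_{g+I}(f(x))$ for all $g\in\G$.
Hence the image of $f$ is $\lambda$-invariant, and $f$ is an epimorphism of
solutions onto it. Since $f(g(x))=f(x)$ for $g\in I$, the map $f$ is not
injective. So it is constant. Its value $u$ generates the multiplicative group
of $\G/I$ and satisfies $u^m=u^n=1$. Therefore $I=\G$.
\end{proof}

\section{A criterion for simplicity over arbitrary abelian groups}\label{twisted}

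In this section we remove the finiteness hypothesis from the main theorem of
\cite{CO22}, and both the finiteness and the parity hypotheses from
\cite[Theorem~3.5]{CO24}.

Let $A$ be an abelian group and $t\in\Aut(A)$. Let $(j_a)_{a\in A}$ be a family in
$A$ such that
\begin{equation}\label{jt}
j_{-a}=j_a,\qquad j_{ta}-j_0=t(j_a-j_0)
\end{equation}
for all $a\in A$. By \cite[Theorem 3.1]{CO24}, the permutations
$$\sigma_{(u,v)}(x,y)=(tx+v,\ t(y-j_{tx+v-u}))$$
define a solution $(A^2,r)$. The solutions of \cite{CO22} are those with $t=\id$.
Note that
$$\sigma^{-1}_{(u,v)}(x,y)=(t^{-1}(x-v),\ t^{-1}y+j_{x-u}).$$

Call a subgroup $V$ of $A$ \emph{closed} if $tV=V$ and $j_c-j_{c+v}\in V$ for all
$c\in A$ and $v\in V$. For $a\in A$, let $V_a$ be the smallest closed subgroup
that contains $j_c-j_{c+a}$ for all $c\in A$. This is the subgroup $V_a$ defined
by iteration in \cite{CO22,CO24}.

\begin{theorem}\label{main}
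Let $A$ be any nonzero abelian group and $t$ any automorphism of $A$. The solution
$(A^2,r)$ is simple if and only if $V_a=A$ for every nonzero $a\in A$.
\end{theorem}

\begin{proof}
The necessity is \cite[Theorem 3.4]{CO24}, and we only recall the reason. If
$(A^2,r)$ is simple and $a\neq0$, then $\sigma_{(a,0)}\neq\sigma_{(0,0)}$ by
Lemma~\ref{known}, so $V_a\neq\{0\}$. As $t$ and $j$ pass to $A/V_a$, there is a
non-injective epimorphism onto a solution on $(A/V_a)^2$. Hence $V_a=A$.

Assume now that $V_a=A$ for all $a\neq0$. A closed subgroup containing $a$
contains $V_a$, so the only closed subgroups are $\{0\}$ and $A$. Moreover, $j$
has no nonzero period, since $j_{c+a}=j_c$ for all $c$ would give $V_a=\{0\}$.

Let $f$ be a non-injective epimorphism defined on $(A^2,r)$, and put $N=N_f$. Let
$\theta_s(x,y)=(x+s,y)$. Direct computation gives
\begin{eqnarray}
\sigma_{(u,v)}^{-1}\sigma_{(u,v+d)}&=&\theta_{t^{-1}d},\label{vert}\\
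\sigma_{(u,v)}\sigma_{(u+e,v)}^{-1}(x,y)&=&(x,\ y+t(j_{x-u-e}-j_{x-u})).\label{hor}
\end{eqnarray}
In particular, every $\theta_s$ belongs to $\G(A^2,r)$. Consider the subgroup
$$W=\{w\in A\mid f(x,y+w)=f(x,y)\mbox{ for all }x,y\in A\}.$$
Since $\sigma_{(0,0)}(x,y+w)=\sigma_{(0,0)}(x,y)+(0,tw)$, we have $tW=W$. We claim
the following.
\begin{enumerate}[(a)]
\item If $f(u,v)=f(u,v+d)$ for some $u,v$, then $\theta_{t^{-1}d}\in N$.
\item If $f(u,v)=f(u+e,v)$ for some $u,v$, then $j_c-j_{c+e}\in W$ for all $c\in A$.
\end{enumerate}
Part (a) follows from (\ref{vert}). In (b), the permutation (\ref{hor}) lies in
$N$, and so do its conjugates by all $\theta_s$. Hence
$f(x,y)=f(x,y+t(j_c-j_{c+e}))$ for all $x,y,c$, and (b) follows from $tW=W$.

If $w\in W$, then $\theta_w\in N$ by (a), and so $j_c-j_{c+w}\in W$ by (b). Thus $W$
is closed. If $W=A$, then also $\theta_w\in N$ for all $w\in A$, and $f$ is constant.
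It remains to show that $W=\{0\}$ is impossible.

Suppose that $W=\{0\}$. As $j$ has no nonzero period, (b) shows that $f$ is
injective on each set $A\times\{v\}$. Then (a) shows that $f$ is injective on each
set $\{u\}\times A$. Put $L(e)=j_e-j_0$, and consider the subgroup
$$S=\{s\in A^2\mid f(z+s)=f(z)\mbox{ for all }z\in A^2\}.$$
We claim that
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item if $f(u,v)=f(u+e,v+d)$ for some $u,v$, then $j_{c+e}=j_c+L(e)$ for all
$c\in A$, and $(t^{-1}d,L(e))\in S$.
\end{enumerate}
Indeed, $g=\sigma_{(u,v)}^{-1}\sigma_{(u+e,v+d)}$ belongs to $N$, and
$$g(x,y)=(x+t^{-1}d,\ y+\varphi(x)),\qquad
\varphi(x)=j_{tx+v+d-u}-j_{tx+v+d-u-e}.$$
The element $\theta_s^{-1}g\theta_s\in N$ sends $(x,y)$ to
$(x+t^{-1}d,y+\varphi(x+s))$. Since $f$ is injective on $\{x+t^{-1}d\}\times A$,
the map $\varphi$ is constant. Its value is then $L(e)$, and (c) follows.

Let $E$ be the projection of $S$ on the first component. As $f$ is not injective,
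the hypothesis of (c) holds for some $(e,d)\neq(0,0)$. Necessarily $d\neq0$, so
$E\neq\{0\}$. Now let $(e,d)\in S$. By (c) and (\ref{jt}), for every $z\in A^2$,
\begin{eqnarray}
\sigma_{(0,0)}(z+(e,d))&=&\sigma_{(0,0)}(z)+(te,\ td-t^2L(e)),\label{psi}\\
\sigma^{-1}_{(0,0)}(z+(e,d))&=&\sigma^{-1}_{(0,0)}(z)+(t^{-1}e,\ t^{-1}d+L(e)).\nonumber
\end{eqnarray}
The last summands therefore belong to $S$, and $tE=E$. Applying (c) twice to
$(e,d)$ gives $t^{-1}L(e)\in E$. Hence $j_c-j_{c+e}=-L(e)\in E$ for all $c$. Thus $E$
is closed, and $E=A$.

It follows from (c) that $L$ is an endomorphism of $A$. It is injective because
$j$ has no nonzero period. By (\ref{jt}), it commutes with $t$ and satisfies
$L(-a)=L(a)$, whence $2A=\{0\}$. Let $R$ be the commutative subring of $\End(A)$
generated by $t,t^{-1},L$. The $R$-submodules of $A$ are exactly the closed
subgroups, so $A$ is a faithful simple $R$-module and $R$ is a field. Being a
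finitely generated $\Z/(2)$-algebra, this field is finite by the Nullstellensatz.
Consequently $t$ has finite odd order, say $n$.

By (\ref{psi}), the map $\psi(e,d)=(te,td+t^2L(e))$ sends $S$ into $S$, and
$$\psi^n(e,d)=(t^ne,\ t^nd+nt^{n+1}L(e))=(e,\ d+tL(e)).$$
Taking $(e,d)\in S$ with $e\neq0$, we obtain a nonzero element $(0,tL(e))$ of $S$.
This contradicts the injectivity of $f$ on $\{0\}\times A$, and the proof is
complete.
\end{proof}

For example, let $A$ be a vector space over $\Z/(2)$ with a basis $(e_i)$ of at
least three elements, and let $t$ be any permutation of this basis. Put
$j_{e_i}=e_i$, and $j_a=0$ for all other $a$. Given $a\neq0$, there is an $i$ such
that $e_i+a$ is not a basis vector, and then $e_i=j_{e_i}-j_{e_i+a}\in V_a$. Hence
$e_l=j_{e_l}-j_{e_l+e_i}\in V_a$ for all $l$, and $(A^2,r)$ is simple. The results
of \cite{CO22,CO24} do not decide this when $A$ is infinite or $t$ has even order.

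\section{Replacing the abelian group by a left brace}\label{braces}

In this section we extend the construction and the criterion of \cite{CO22} to a
much larger class. As in \cite[Section 4]{CO22}, the formula for the solution comes
from the asymmetric product of Catino, Colazzo and Stefanelli \cite{CCS}, but
we shall verify everything directly.

Let $C$ be a left brace whose multiplicative group acts on a non-empty set $Y$. Let
$j\colon Y\times Y\to C$ satisfy
\begin{equation}\label{equiv}
j(y,z)=j(z,y),\qquad j(ay,az)=\lambda_a(j(y,z))
\end{equation}
for all $y,z\in Y$ and $a\in C$. Define permutations of $X=Y\times C$ by
$$\alpha_a(z,c)=(az,\lambda_a(c)),\qquad\beta_y(z,c)=(z,c-j(y,z)),\qquad
\sigma_{(y,a)}=\beta_y\alpha_a.$$
Then
\begin{equation}\label{rel}
\alpha_a\alpha_c=\alpha_{ac},\qquad\beta_y\beta_z=\beta_z\beta_y,\qquad
\alpha_a\beta_y\alpha_a^{-1}=\beta_{ay}.
\end{equation}
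The solutions of \cite{CO22} arise when $C=A$ is a trivial brace, acting on $Y=A$ by
translations, and $j(y,z)=j_{z-y}$.

\begin{proposition}\label{solution}
The permutations $\sigma_{(y,a)}$ define a solution $(X,r)$, and $a\mapsto\alpha_a$
is a homomorphism of left braces $\alpha\colon C\to\G(X,r)$.
\end{proposition}

\begin{proof}
We have $\sigma_{(y,a)}^{-1}(z,c)=(a^{-1}z,\lambda_a^{-1}(c+j(y,z)))$. By (\ref{rel}),
$$\sigma_{(y,a)}\sigma_{\sigma_{(y,a)}^{-1}(z,c)}=\beta_y\beta_z\alpha_{a+c+j(y,z)},$$
which is symmetric in $(y,a)$ and $(z,c)$. Moreover, $T(y,a)=(z,j(z,z)-a^{-1})$ with
$z=a^{-1}y$, so $T$ is bijective. Hence $(X,r)$ is a solution.

Clearly $\alpha_a=\sigma_{(y,0)}^{-1}\sigma_{(y,a)}\in\G(X,r)$. By (\ref{lam}) and
(\ref{rel}),
$$\alpha_a+\sigma_{(y,c)}=\alpha_a\beta_{a^{-1}y}\alpha_{\lambda_a^{-1}(c)}
=\sigma_{(y,a+c)}.$$
Thus $\alpha_a+\alpha_c+\sigma_{(y,0)}=\alpha_{a+c}+\sigma_{(y,0)}$. So $\alpha$ is
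additive as well as multiplicative.
\end{proof}

Call an ideal $V$ of $C$ \emph{closed} if $j(vy,z)-j(y,z)\in V$ for all $v\in V$ and
$y,z\in Y$. For $y,y'\in Y$, let $V_{y,y'}$ be the smallest closed ideal that contains
$j(y,z)-j(y',z)$ for all $z\in Y$. For $z\in Y$, put
$$D_z=\gr(j(y,z)-j(y',z)\mid y,y'\in Y)_+.$$

\begin{theorem}\label{criterion}
Suppose that $C\neq\{0\}$ and $|Y|>1$. The solution $(Y\times C,r)$ is simple if and
only if the following conditions hold:
\begin{enumerate}[(i)]
\item the action of $C$ on $Y$ is transitive and faithful;
\item $D_z=C$ for every $z\in Y$;
\item $V_{y,y'}=C$ for all distinct $y,y'\in Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $(X,r)$ is simple. By Lemma~\ref{known}, it is indecomposable and
irretractable. In particular, $C$ is transitive on $Y$. Let
$L_z=\gr(j(y,z)\mid y\in Y)_+$. Since $\lambda_a(L_z)=L_{az}$, the set
$\{(z,c)\mid c\in L_z\}$ is invariant under $\G(X,r)$, so $L_z=C$ for all $z$. If $a$
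acts trivially on $Y$, then $\lambda_a$ fixes all values of $j$, and hence
$\lambda_a=\id$. This gives $\sigma_{(y,a)}=\sigma_{(y,0)}$, so $a=0$. We have proved (i).

As $L_z=C$, the additive group $C/D_z$ is generated by the class of $j(z,z)$. Since
$\lambda_a(D_z)=D_{az}$, it is isomorphic to $\Z/(e)$ for some $e\geq0$ independent of
$z$. Define $f\colon X\to\Z/(e)$ by $f(z,c)=n$ if $c\in nj(z,z)+D_z$. Then
$f(\alpha_a(x))=f(x)$ and $f(\beta_y(x))=f(x)-1$. So $f$ is an epimorphism onto the
solution on $\Z/(e)$ all of whose permutations are $n\mapsto n-1$. It vanishes on
$Y\times\{0\}$, so it is not injective. Hence $e=1$, which is (ii).

Let $y\neq y'$ and $V=V_{y,y'}$. Since $\sigma_{(y,0)}\neq\sigma_{(y',0)}$, we have
$V\neq\{0\}$. The brace $C/V$ acts on the set $\overline Y$ of $V$-orbits. As $V$ is
closed, $j$ induces a map $\overline Y\times\overline Y\to C/V$ satisfying
(\ref{equiv}). The natural map $X\to\overline Y\times C/V$ is a non-injective
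epimorphism of solutions. Therefore $V=C$, which is (iii).

Conversely, assume (i)--(iii), and let $f$ be a non-injective epimorphism defined on
$(X,r)$. Put $N=N_f$ and $V=\{a\in C\mid\alpha_a\in N\}$. By
Proposition~\ref{solution}, $V$ is an ideal of $C$. We claim that
\begin{equation}\label{key}
\beta_y\beta_{y'}^{-1}\in N\quad\Longrightarrow\quad
j(y',z)-j(y,z)\in V\mbox{ for all }z\in Y.
\end{equation}
Indeed, let $c=j(y',z)-j(y,z)$. Then $\beta_y\beta_{y'}^{-1}(z,0)=(z,c)$, so
$f(z,0)=f(z,c)$ and $\alpha_c=\sigma_{(z,0)}^{-1}\sigma_{(z,c)}\in N$. For $v\in V$, the
commutator $\alpha_v\beta_y\alpha_v^{-1}\beta_y^{-1}=\beta_{vy}\beta_y^{-1}$ lies in $N$.
So (\ref{key}) shows that $V$ is closed.

Choose distinct $(y,c),(y',c')\in X$ with the same image under $f$, and let
$a=c(c')^{-1}$. Then
$$g=\sigma_{(y,c)}\sigma_{(y',c')}^{-1}=\beta_y\alpha_a\beta_{y'}^{-1}\in N.$$
If $c=c'$, then $y\neq y'$ and $\beta_y\beta_{y'}^{-1}\in N$. Otherwise, by (i), there is
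$u\in Y$ with $au\neq u$, and $\beta_{au}\beta_u^{-1}=g\beta_ug^{-1}\beta_u^{-1}\in N$. In
both cases (\ref{key}) and (iii) give $V=C$.

Thus $N$ contains all $\alpha_a$. By transitivity and the commutator computation
above, it also contains all $\beta_y\beta_{y'}^{-1}$. By (ii), $f$ is then constant on
each set $\{z\}\times C$. Since the $\alpha_a$ permute these sets transitively, $f$ is
constant.
\end{proof}

In the situation of \cite{CO22}, condition (i) is automatic and $V_{y,y'}=V_{y'-y}$.
Also (ii) follows from (iii), because $D_z$ contains every $V_a$. So
Theorem~\ref{criterion} contains the main theorem of that paper.

\section{Embeddings in simple solutions and simple left braces}\label{embed}

In this section we use Theorem~\ref{criterion} to show that simplicity places no
restriction on subsolutions or on subbraces.

\begin{theorem}\label{embedbrace}
Let $B$ be a left brace and let $p,q$ be distinct primes. There is a simple solution
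$(X,r)$ such that $\G(X,r)$ is a non-trivial simple left brace, the solution $(B,r_B)$
embeds in $(X,r)$, and $B$ is isomorphic to a subbrace of $\G(X,r)$.

If $B$ is finite, then $X$ is finite and the prime divisors of $|\G(X,r)|$ are those of
$pq|B|$. If $B$ is infinite, then $|X|=|\G(X,r)|=|B|$.
\end{theorem}

\begin{proof}
Let $E$ be the wreath product of $B$ and the trivial brace $\Z/(p)$ (see \cite{BCJO19}).
Its elements are the pairs $(g,n)$ with $g=(g_l)_{l\in\Z/(p)}\in B^{p}$ and
$n\in\Z/(p)$. They are added componentwise and multiplied by
$$(g,n)(g',n')=((g_lg'_{l-n})_l,\ n+n').$$
The multiplicative group of $E$ acts transitively and faithfully on
$W=B\times\Z/(p)$ by $(g,n)(a,l)=(g_{l+n}a,l+n)$. Let $\iota_l\colon B\to E$ be the
inclusion of the $l$-th factor. We have
$$\lambda_{(g,n)}(\iota_l(b))=\iota_{l+n}(\lambda_{g_{l+n}}(b)),\qquad
\lambda_{(g,n)}(0,n')=(0,n').$$

Let $S$ be the disjoint union of $B$ and two symbols $*,**$, so that $|S|\geq3$. Let
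$H=\Z/(p)\times\Z/(q)$, and let $K$ be the free $\Z/(pq)$-module with basis
$(e_s)_{s\in S}$. We regard $H$ and $K$ as trivial braces acting on themselves by
translations. Then the direct product of left braces
$$C=E\times H\times K\qquad\mbox{acts on}\qquad Y=W\times H\times K$$
transitively and faithfully. We identify $E,H,K$ with their images in $C$, and write
$\mathbf 1=(1,1)\in H$.

For $s\in S$, define $\kappa_s\colon W\to C$ by
$$\kappa_b(a,l)=\iota_l(\lambda_a(b))\ \ (b\in B),\qquad
\kappa_*(a,l)=(0,1)\in E,\qquad\kappa_{**}(a,l)=\mathbf 1\in H.$$
Then $\kappa_s(cw)=\lambda_c(\kappa_s(w))$ for all $c\in C$ and $w\in W$, where $C$ acts
on $W$ through $E$. The elements $\kappa_s(w)$ and $e_s$, for $s\in S$ and $w\in W$,
generate the additive group of $C$. Define $h\colon H\to\Z$ by
$$h(i_1,i_2)=(p\delta_{i_1,0}-1)(q\delta_{i_2,0}-1).$$
This function is even and $h(\mathbf 1)=1$. For $y=(w,i,k)$ and $y'=(w',i',k')$ in $Y$,
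put
$$j(y,y')=h(i'-i)\cdot\left\{\begin{array}{ll}
\kappa_s(w')&\mbox{if }k'-k=e_s,\\
\kappa_s(w)&\mbox{if }k'-k=-e_s,\\
\delta_{w,w'}\,e_s&\mbox{if }k'-k=\pm2e_s,\\
0&\mbox{if }k'-k\notin\{\pm e_s,\pm2e_s\mid s\in S\},
\end{array}\right.$$
where the product is an additive multiple in $C$. The cases are disjoint because
$pq\geq6$, and $j$ satisfies (\ref{equiv}). Let $(X,r)$ be the resulting solution on
$X=Y\times C$. We check the remaining conditions of Theorem~\ref{criterion}.

For $y=(w,i,k)$ we have $j(y,y)=0$ and
\begin{equation}\label{values}
j(y,(w',i+\mathbf 1,k+e_s))=\kappa_s(w'),\qquad j(y,(w,i+\mathbf 1,k+2e_s))=e_s.
\end{equation}
Hence $D_y=C$, and (ii) holds.

To prove (iii), let $y=(w,i,k)$ and $y'=(w',i',k')$ be distinct, and put $V=V_{y,y'}$.
We first show that $e_s\in V$ for some $s$. There are three cases.

Suppose that $k\neq k'$. There is $s\in S$ such that $k-k'+2e_s$ has at least two
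nonzero coordinates. Indeed, if the support of $k-k'$ has at most two elements, take
$s$ outside it, and otherwise take any $s$. For $z=(w,i+\mathbf 1,k+2e_s)$ we get
$j(y,z)=e_s$ and $j(y',z)=0$. So $e_s\in V$.

If $k=k'$ and $w\neq w'$, the same choice of $z$ works for any $s$.

Suppose that $k=k'$ and $w=w'$, so that $i\neq i'$. For $z=(w,i,k+2e_s)$, the element
$$d=j(y,z)-j(y',z)=(h(0)-h(i-i'))\,e_s$$
lies in $V\cap K$. The integer $h(0)-h(i-i')$ is congruent to $-p$ modulo $q$ if the
first component of $i-i'$ is nonzero, and to $-q$ modulo $p$ if the second one is
nonzero. Hence $d\neq0$. As $V$ is closed, it contains $V_{y,y''}$ for
$y''=(w,i,k+d)$, and the first case applies to the pair $y,y''$.

So let $e_s\in V$ and $y''=(w,i,k+e_s)$. Then $j(y,z)-j(y'',z)\in V$ for all $z$, because
$V$ is closed. Let $s'\neq s$, and take for $z$ the points $(w'',i+\mathbf 1,k+e_{s'})$,
$w''\in W$, and $(w,i+\mathbf 1,k+2e_{s'})$. For all of them $j(y'',z)=0$. By
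(\ref{values}), $V$ contains $\kappa_{s'}(W)$ and $e_{s'}$. Interchanging the roles of $s$
and $s'$, we see that $V$ also contains $\kappa_s(W)$. Therefore $V=C$, and $(X,r)$ is
simple.

The sum of $h$ over any coset of $\Z/(p)\times\{0\}$ or of $\{0\}\times\Z/(q)$ is zero.
Hence, for any $w\in W$,
$$\prod_{l\in\Z/(p)}\beta_{(w,(l,0),0)}=\prod_{l\in\Z/(q)}\beta_{(w,(0,l),0)}=\id.$$
As $\beta_y=\sigma_{(y,0)}$, Lemma~\ref{coprime} shows that $\G(X,r)$ is a non-trivial
simple left brace.

The homomorphism $\alpha$ of Proposition~\ref{solution} is injective, since $C$ is faithful
on $Y$. So $\alpha\iota_0$ embeds the left brace $B$ in $\G(X,r)$. Next, choose
$w_0\in B\times\{1\}\subseteq W$ and let $y_0=(w_0,0,0)$. This point is fixed by
$\iota_0(B)$, and $j(y_0,y_0)=0$. Hence
$$\sigma_{(y_0,\iota_0(a))}(y_0,\iota_0(b))=(y_0,\iota_0(\lambda_a(b)))$$
for all $a,b\in B$. Thus $b\mapsto(y_0,\iota_0(b))$ embeds $(B,r_B)$ in $(X,r)$.

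Finally, by (\ref{rel}), $\G(X,r)$ is the product of $\alpha(C)$ and the normal subgroup
generated by the $\beta_y$. The latter is isomorphic to a subgroup of $(C,+)^Y$. This gives
the assertion on prime divisors. If $B$ is infinite, then $|C|=|Y|=|B|$. The group
$\G(X,r)$ is generated by at most $|X|$ elements and contains a copy of $B$, so
$|X|=|\G(X,r)|=|B|$.
\end{proof}

\begin{remark}
{\rm The control of the primes is best possible. If $B$ is finite and $|B|$ has at least
two prime divisors, then $B$ embeds in a finite simple left brace whose order has the same
prime divisors. If $|B|=p^n$ with $n>1$, then any one additional prime suffices. One is
also necessary, because a simple left brace of prime power order has prime order
\cite{R07}.}
\end{remark}

\begin{theorem}\label{embedsol}
Every solution $(Z,s)$ embeds in a simple solution $(X,r)$ such that $\G(X,r)$ is a
non-trivial simple left brace. One can take $X$ finite if $Z$ is finite, and $|X|=|Z|$
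otherwise.
\end{theorem}

\begin{proof}
The solution $(Z,s)$ embeds in $(G,r_G)$, where $G=G(Z,s)$. If $Z$ is infinite, apply
Theorem~\ref{embedbrace} to $B=G$. If $Z$ is finite, we first pass to a finite quotient, as
in \cite{CGS}. Let $d=|\G(Z,s)|$, and let $I$ be the set of additive multiples $2d\cdot g$,
$g\in G$. This is a left ideal contained in $\soc(G)$. It is an ideal, because
$gag^{-1}=\lambda_g(a)$ for $a\in\soc(G)$ and $g\in G$. The left brace $B=G/I$ has additive
group $(\Z/(2d))^{|Z|}$, so $(Z,s)$ embeds in $(B,r_B)$. Now apply Theorem~\ref{embedbrace}
to $B$.
\end{proof}

In particular, every infinite cardinal is the cardinality of a simple solution whose
permutation group is a simple left brace.

\section{The cardinalities of finite simple solutions}\label{card}

In this section we construct a simple solution of every cardinality that is neither
square-free nor a prime power, and we show that its permutation group is a simple left
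brace. We then prove that no other cardinality allows a non-trivial simple left brace.

The use of a Kronecker delta in the last component is modelled on
\cite[Sections 2 and 3]{CO26}. In the first component we let each point choose its own
cabling, in the sense of \cite{LRV}, of a fixed multipermutation solution. The functions of
the form $p\delta-1$, here and in Section~\ref{embed}, are suggested by the bilinear forms
in \cite[Section 5]{CO22}.

Let $p$ be a prime, let $k\geq1$, and let $m>1$ be coprime to $p$. Put
$$U=(\Z/(p))^k,\qquad X=U\times\Z/(m)\times\Z/(p).$$
For $1\leq i\leq k$, let $\varepsilon_i=(1,\dots,1,0,\dots,0)\in U$ have $i$ entries equal
to $1$. For distinct $u,u'\in U$, let $\varepsilon(u,u')=\varepsilon_i$, where $i$ is the
first position in which $u$ and $u'$ differ. Let $\varepsilon(u,u)=\varepsilon_k$. Thus the
$l$-th entry of $\varepsilon(u,u')$ is $1$ exactly when $u$ and $u'$ agree in all positions
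before $l$. For $x=(u,b,s)$ and $x'=(u',b',s')$ in $X$, define
$$\mu(u,u')=p\delta_{u_1,u'_1}-1\in\Z/(m),\qquad
\nu(x,x')=\delta_{u,u'}(m\delta_{b,b'}-1)\in\Z/(p),$$
and
$$\tau_x(x')=(u'+s\,\varepsilon(u,u'),\ b'+\mu(u,u'),\ s'+\nu(x,x')).$$

\begin{proposition}
Each $\tau_x$ is a permutation of $X$, and the permutations $\sigma_x=\tau_x^{-1}$ define a
solution $(X,r)$.
\end{proposition}

\begin{proof}
Let $x''=(u'',b'',s'')$. If $u'$ and $u''$ first differ in position $i$, then
$\varepsilon(u,u')$ and $\varepsilon(u,u'')$ agree in the positions $1,\dots,i$. So the
$U$-components of $\tau_x(x')$ and $\tau_x(x'')$ also first differ in position $i$. If
$u'=u''$, then $\tau_x$ adds the same element to $b'$ and $b''$. If moreover $b'=b''$, it
adds the same element to $s'$ and $s''$. Hence $\tau_x$ is injective, and the values of
$\varepsilon,\mu,\nu$ on the pair $\tau_x(x'),\tau_x(x'')$ are the same as on the pair
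$x',x''$. Therefore the three components of $\tau_{\tau_x(x')}\tau_x(x'')$ are
\begin{eqnarray*}
&&u''+s\,\varepsilon(u,u'')+s'\varepsilon(u',u'')+\nu(x,x')\,\varepsilon(u',u''),\\
&&b''+\mu(u,u'')+\mu(u',u''),\\
&&s''+\nu(x,x'')+\nu(x',x'').
\end{eqnarray*}
They are symmetric in $x$ and $x'$, because $\nu(x,x')=\nu(x',x)$ and this element is zero
unless $u=u'$. Taking inverses, we obtain (\ref{cycle}).
\end{proof}

\begin{theorem}\label{family}
The solution $(X,r)$, of cardinality $p^{k+1}m$, is simple, and $\G(X,r)$ is a non-trivial
simple left brace.
\end{theorem}

\begin{proof}
The group $\G(X,r)$ contains the permutations
$\eta_{u,b}=\tau_{(u,b+1,0)}^{-1}\tau_{(u,b,0)}$ and
$\rho_{u,s}=\tau_{(u,b,s)}\tau_{(u,b,0)}^{-1}$. They are given by
\begin{eqnarray*}
\eta_{u,b}(u',b',s')&=&(u',\ b',\ s'+m\delta_{u,u'}(\delta_{b,b'}-\delta_{b+1,b'})),\\
\rho_{u,s}(u',b',s')&=&(u'+s\,\varepsilon(u,u'),\ b',\ s').
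\end{eqnarray*}
In particular, $\rho_{u,s}$ does not depend on $b$. For fixed $u'$, the vector
$\varepsilon(u,u')$ runs through the basis $\varepsilon_1,\dots,\varepsilon_k$ of $U$ as $u$
varies. So the group generated by the $\rho_{u,s}$ is transitive on each set
$U\times\{b'\}\times\{s'\}$.

Let $f$ be a non-injective epimorphism defined on $(X,r)$, and put $N=N_f$. Choose distinct
$x=(u,b,s)$ and $x'=(u',b',s')$ with $f(x)=f(x')$. We may assume that $u\neq u'$. To see
this, note that $\tau_x(x)$ and $\tau_{x'}(x)$ also have the same image under $f$. If $u=u'$
and $s=s'$, their third components differ by $m\neq0$. If $s\neq s'$, their $U$-components
begin with $u_1+s$ and $u_1+s'$, so they are different. Thus it suffices to replace the pair
$x,x'$ by $\tau_x(x),\tau_{x'}(x)$ at most twice.

Since $u\neq u'$, the permutation $\eta_{u,b}$ fixes $x'$. It permutes the set
$F_{u,b}=\{(u,b)\}\times\Z/(p)$ in a single cycle. We conclude that
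\begin{equation}\label{fibre}
f(u,b,s)=f(u',b',s')\mbox{ and }u\neq u'\quad\Longrightarrow\quad
f\mbox{ is constant on }F_{u,b}.
\end{equation}
Applying the group generated by the $\rho$'s, we see that $f$ is constant on $F_{v,b}$ for
every $v\in U$. Hence $\rho_{v,s}\in N$ for all $v$ and $s$, so $f$ does not depend on the
first component. By (\ref{fibre}), it does not depend on the third component either. Now
take $v,v'\in U$ with $v_1\neq v'_1$. Then $\tau_{(v',0,0)}^{-1}\tau_{(v,0,0)}\in N$, and this
permutation adds $\mu(v,v)-\mu(v',v)=p$ to the second component of every point $(v,c,s)$.
Since $p$ generates $\Z/(m)$, the map $f$ is constant. Therefore $(X,r)$ is simple.

By Lemma~\ref{coprime}, it remains to find two products of $\tau$'s, of coprime lengths, that
are equal to $\id$. Fix $u\in U$, let $b_i=i(p-2)\in\Z/(m)$, and put
$$g=\tau_{(u,b_{m-1},0)}\cdots\tau_{(u,b_1,0)}\tau_{(u,b_0,0)}.$$
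Applied to $(u',b',s')$, it fixes $u'$ and adds $m\mu(u,u')=0$ to $b'$. If $u'\neq u$, it also
fixes $s'$. If $u'=u$, then after $i$ steps the second component is $b'+i(p-1)$, so the total
amount added to $s'$ is
$$\sum_{i=0}^{m-1}(m\delta_{b_i,\,b'+i(p-1)}-1)=\sum_{i=0}^{m-1}(m\delta_{0,\,b'+i}-1)=0.$$
Hence $g=\id$, and this product has length $m$.

Next, let $g'$ be the product, in any order, of the $p$ permutations $\tau_{(u,0,0)}$ with
$u=(i,0,\dots,0)$, $i\in\Z/(p)$. It fixes $u'$ and adds
$\sum_i(p\delta_{i,u'_1}-1)=0$ to $b'$. So it acts on each $F_{u',b'}$ as a translation of
$\Z/(p)$, and $(g')^p=\id$. This product has length $p^2$, which is coprime to $m$.
\end{proof}

For instance, $p=3$, $k=1$ and $m=2$ give the simple solution of cardinality $18$ on
$\Z/(3)\times\Z/(2)\times\Z/(3)$ with
$$\sigma^{-1}_{(u,b,s)}(u',b',s')=(u'+s,\ b'+\delta_{u,u'}+1,\
s'+\delta_{u,u'}(2\delta_{b,b'}-1)).$$
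The values $p=2$, $k=2$ and $m=3$ give one of cardinality $24$. Neither cardinality is a
square or a prime power, and neither is covered by \cite[Theorem 5.3]{CO24}.

The next result shows that the hypothesis $m>1$ in Theorem~\ref{family} reflects a real
obstruction.

\begin{proposition}\label{primepower}
Let $(X,r)$ be an indecomposable solution of cardinality $p^n$, where $p$ is prime and
$n\geq1$. Then $\G(X,r)$ has a nonzero trivial brace as a homomorphic image. In particular, it
is not a non-trivial simple left brace.
\end{proposition}

\begin{proof}
Let $\G=\G(X,r)$, and let $P$ be the Sylow $p$-subgroup of $(\G,+)$. It is a left ideal, and
hence a Sylow $p$-subgroup of the multiplicative group. As $\G$ is transitive of degree $p^n$,
the subgroup $P$ is transitive too. In particular, $P\neq\{0\}$. Since a finite $p$-group acts
nilpotently on a finite abelian $p$-group,
$$M=\gr(\lambda_g(c)-c\mid g,c\in P)_+$$
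is a proper subgroup of $P$. The additive projection $\pi\colon\G\to P$ commutes with every
$\lambda_g$. Let $\chi\colon\G\to P/M$ be the additive surjection that it induces.

Given $x,y\in X$, choose $g\in P$ with $g(x)=y$. By (\ref{lam}),
$$\pi(\sigma_y)-\pi(\sigma_x)=\lambda_g(\pi(\sigma_x))-\pi(\sigma_x)\in M.$$
So $\chi$ takes the same value on all $\sigma_x$. These elements generate $(\G,+)$ and are
permuted by each $\lambda_g$, $g\in\G$. Hence $\chi\lambda_g=\chi$ for all $g\in\G$, and
$\chi(gg')=\chi(g+\lambda_g(g'))=\chi(g)+\chi(g')$. Thus $\chi$ is an epimorphism onto the
trivial brace $P/M$.
\end{proof}

\begin{theorem}\label{spectrum}
Let $n>1$ be an integer.
\begin{enumerate}[(i)]
\item There is a simple solution of cardinality $n$ if and only if $n$ is prime or $n$ is not
square-free.
\item There is a simple solution $(X,r)$ of cardinality $n$ such that $\G(X,r)$ is a non-trivial
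simple left brace if and only if $n$ is neither square-free nor a prime power.
\end{enumerate}
\end{theorem}

\begin{proof}
We use two theorems of Ced\'o and Okni\'nski. First, there is no simple solution whose
cardinality is square-free and not prime \cite{CO23}. Second, there is a simple solution of
cardinality $p^a$ for every prime $p$ and every $a>1$ \cite{CO26}. For prime $n$, the solution
on $\Z/(n)$ with $\sigma_x(y)=y+1$ is simple.

If $n$ is neither square-free nor a prime power, then $n=p^{k+1}m$ with $p$ prime, $k\geq1$,
and $m>1$ coprime to $p$. So Theorem~\ref{family} applies. This completes the proof of (i) and
gives the sufficiency in (ii).

Conversely, let $(X,r)$ be as in (ii). Since $\G(X,r)$ is not a trivial brace, $n>2$, and so
$(X,r)$ is indecomposable by \cite[Proposition 4.1]{CO21}. By Proposition~\ref{primepower}, $n$
is not a prime power. By (i), it is then not square-free.
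\end{proof}

In particular, simple solutions of cardinality $m^2n$ exist for all integers $m,n>1$, which
settles the problem left open in \cite{CO26}.

\begin{remark}
{\rm Let $B$ be a finite non-trivial simple left brace, and let $X$ be an orbit of its lambda
map with $B=\gr(X)_+$. By \cite[Theorem 5.1]{CO22} and its proof, $X$ is a simple solution with
permutation group isomorphic to $B$. Conversely, every solution as in
Theorem~\ref{spectrum}(ii) is of this form, by Lemma~\ref{known} and (\ref{lam}). Hence the
cardinalities of the generating orbits of finite non-trivial simple left braces are exactly the
integers that are neither square-free nor prime powers.}
\end{remark}

\end{document}
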